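\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Algebraic independence of untilts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a Lindemann--Weierstrass theorem for the map $x\mapsto x^\sharp$ of perfectoid tilting. In any untilt of a local field of characteristic $p$, the untilts of $p$-adically independent elements satisfy at most one independent analytic relation over $\Q_p$. For the Kummer and cyclotomic towers, this determines all algebraic relations among the untilts of elements of the field of norms and of its algebraic closure. As an application, we determine the classical points on the tilt of any subvariety of a torus.
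\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of perfectoid spaces, \cite{Scholze}, compares characteristic $0$ with characteristic $p$ by means of a multiplicative map $x\mapsto x^\sharp$. In the basic example, which goes back to Fontaine and Wintenberger, \cite{FW}, this map takes $\F_p((t))$ to the completion of $\Q_p(p^{1/p^\infty})$ and sends $t$ to $p$. If $P\in \F_p[T]$ and $\tilde P\in \Z[T]$ is a lift, then
\[
P(t)^\sharp=\lim_{m\to\infty}\tilde P(p^{1/p^m})^{p^m}\ .
\]
In this paper, we determine all polynomial relations over $\Q_p$ between such numbers. Here is the simplest instance.

\begin{thm}\label{ThmExample}
As $P$ runs through the monic irreducible polynomials in $\F_p[T]$ other than $T$, the numbers $P(t)^\sharp\in \Cp$ are algebraically independent over $\Q_p$.
\end{thm}

The excluded polynomial gives the relation $t^\sharp=p$. One relation of this kind is to be expected, since untilts are points of the Fargues--Fontaine curve, \cite{FF}, and a point of a curve can be chosen to satisfy one equation. Our main result says that there is never a second one.

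Let $C$ be a complete algebraically closed nonarchimedean extension of $\Q_p$, with tilt $C^\flat$. A \emph{local subfield} of $C^\flat$ is a closed subfield of the form $E=\F_q((\tau))$ with $0<|\tau|<1$. Every characteristic $0$ untilt of the completed perfection of $\F_q((t))$ gives an example, by taking for $C$ its completed algebraic closure. We call elements of $E^\times$ \emph{$p$-adically independent} if they are $\Z_p$-linearly independent in $\varprojlim_k E^\times/E^{\times p^k}$.

\begin{thm}\label{ThmAnalytic}
Let $E\subset C^\flat$ be a local subfield, and let $x_1,\ldots,x_n\in E^\times$ be $p$-adically independent. Let $K\subset C$ be a finite extension of $\Q_p$, and let $B\subset \Gm^n$ be an affinoid subdomain over $K$ such that $z=(x_1^\sharp,\ldots,x_n^\sharp)$ lies in $B(C)$. Then the prime ideal
\[
\fp=\{F\in \cO(B)\mid F(z)=0\}
\]
has height at most $1$. It has height $0$ if $E\not\subset \Cp^\flat$.
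\end{thm}

Note that the $x_i$ are arbitrary Laurent series, and that $E$ need not be a field of norms. From this theorem we deduce the following statement about algebraic relations, where only multiplicative independence is assumed. Let $\bar E\subset C^\flat$ be the algebraic closure of $E$, and put
\[
A=\{x\in \bar E^\times\mid x^\sharp\in \bar\Q_p\}\ .
\]

\begin{thm}\label{ThmMain}
Let $x_1,\ldots,x_n\in \bar E^\times$ be multiplicatively independent modulo $A$.
\begin{enumerate}
\item[{\rm (i)}] The field $\Q_p(x_1^\sharp,\ldots,x_n^\sharp)$ has transcendence degree at least $n-1$ over $\Q_p$.
\item[{\rm (ii)}] If $A$ contains an element of infinite order, then $x_1^\sharp,\ldots,x_n^\sharp$ are algebraically independent over $\Q_p$. Moreover, any two elements of $A$ are $p$-adically dependent.
\item[{\rm (iii)}] If $E\not\subset \Cp^\flat$, then $A=\bar\F_p^\times$ and $x_1^\sharp,\ldots,x_n^\sharp$ are algebraically independent over $\Q_p$.
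\end{enumerate}
\end{thm}

The bound in (i) is sharp, see Example \ref{ExSharp}. By a theorem of Kedlaya and Temkin, \cite{KT}, case (iii) can occur even when $\bar E$ is dense in $C^\flat$. The two most familiar towers fall under (ii).

\begin{cor}\label{CorTowers}
\begin{enumerate}
\item[{\rm (i)}] Let $t\in\Cp^\flat$ satisfy $t^\sharp\in\bar\Q_p$ and $0<|t|<1$, and let $E=\F_p((t))$. Then $A$ consists of the elements having a positive power in $t^\Z$.
\item[{\rm (ii)}] Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\ldots)$ and $E=\F_p((\epsilon-1))$. Then $A=\bar\F_p^\times\cdot\epsilon^{\Q_p}$.
\end{enumerate}
In both cases, elements of $\bar E^\times$ have algebraically independent untilts over $\Q_p$ if and only if they are multiplicatively independent modulo $A$.
\end{cor}

There is also an analogue of the conjecture on algebraic independence of logarithms.

\begin{cor}\label{CorLog}
If $u_1,\ldots,u_n$ are $\Z_p$-linearly independent principal units of $E$, then at least $n-1$ of the numbers $\log u_i^\sharp$ are algebraically independent over $\Q_p$. In particular, for any $\tau\in C^\flat$ with $0<|\tau|<1$ and any $h\geq 1$, at least $h-1$ of the numbers
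\[
\ell_i=\sum_{m\equiv i \bmod h}p^m(\tau^{1/p^m})^\sharp\ ,\quad i\in\Z/h\Z\ ,
\]
are algebraically independent over $\Q_p$.
\end{cor}

Our motivation comes from Scholze's proof of the weight-monodromy conjecture for complete intersections in toric varieties. He considers the preimage of a variety $Y$ under the map $\pi$ which applies $x\mapsto x^\sharp$ to each coordinate. As he observes, this preimage is far from algebraic, and he replaces it by a nearby variety in characteristic $p$, \cite[Proposition 8.7]{Scholze}. We can describe exactly which points of the preimage are algebraic over the local field.

\begin{thm}\label{ThmGeometric}
Let $E$ be as in Corollary \ref{CorTowers} (i), and let $Y\subset\Gm^n$ be a closed subvariety over $\bar\Q_p$. Then the set
\[
\{x\in(\bar E^\times)^n\mid x^\sharp\in Y(\Cp)\}
\]
is a finite union of cosets $a\cdot S(\bar E)$, where $a\in A^n$ and $S$ is a subtorus.
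\end{thm}

For example, the equation $1+x^\sharp+y^\sharp=0$ has only finitely many solutions in the algebraic closure of $\F_p((t))$.

Let us say what is not proved here. We obtain no new case of the weight-monodromy conjecture, which is the main problem left open by \cite{Scholze}; Theorem \ref{ThmGeometric} only explains why the approximation step cannot be omitted. Also, our results suggest the Schanuel-type inequality
\[
\trdeg_{\F_p}\F_p(x_1,\ldots,x_n)+\trdeg_{\Q_p}\Q_p(x_1^\sharp,\ldots,x_n^\sharp)\geq n
\]
for arbitrary multiplicatively independent elements of $\Cp^\flat$. We prove it only when the first term is $1$, see Corollary \ref{CorSchanuel}.

We now outline the proof of Theorem \ref{ThmAnalytic} for $E\subset\Cp^\flat$. A relation between the $x_i(\tau)^\sharp$ remains true when $\tau$ is replaced by a Galois conjugate $\tau(1+w)$. The function $w\mapsto x_i(\tau(1+w))^\sharp$ has no derivative, but if $v(w)$ is about $p^m$, then its logarithm varies by two dominant terms. It follows that a single relation allows the Galois orbit of $\tau$ to branch at most $p$-fold at each level $m$. On the other hand, $(\tau^{1/p^m})^\sharp$ has very small valuation, which forces the orbit to have at least a constant times $p^m$ branches by level $m$. Hence the orbit branches at \emph{every} large level. With two independent relations, each branching makes a $2\times 2$ determinant small. Taken together, these conditions give an equation $R(T)=R(T^q)$ for a nonconstant Laurent series $R$, which is impossible.

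Let us indicate the relation to earlier work. The transcendence degree of the Hodge--Tate periods of a Galois representation was computed by Serre, cf.\ \cite[Remark 1.1.4]{HK1}, and Howe and Klevdal, \cite{HK1}, \cite{HK2}, \cite{HK3}, have developed a transcendence theory for $p$-adic periods and local Shimura varieties. The numbers $\ell_i$ above are such periods when $\tau$ comes from the Tate module of a one-dimensional formal group over a $p$-adic field; for general $\tau$, no Galois representation is available. Algebraic independence over $\Q_p$ of values of certain explicit power series was studied by Bundschuh and Nishioka, \cite{BN}. The idea of measuring the Galois orbit of an element of a tilt, and of using Ax's approximation lemma for this purpose, appears in the work of Berger and Rozensztajn, \cite{BR}. Playing a lower bound for Galois orbits against a geometric upper bound is familiar from the method of Pila and Zannier, \cite{PZ}. Finally, the passage from Theorem \ref{ThmAnalytic} to Theorem \ref{ThmMain} is an application of Ax's theorem, \cite{AxSchanuel}.

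\section{Local subfields of a tilt}

Let $\cO$, $\fm$ and $\kappa$ be the ring of integers, the maximal ideal and the residue field of $C$, and let $\cO^\flat$, $\fm^\flat$ be the corresponding objects for $C^\flat$. We normalize the additive valuation by $v(p)=1$, and put $v(x)=v(x^\sharp)$ on $C^\flat$. For $x\in C^\flat$ and $m\in\Z$, write
\[
x^{(m)}=(x^{1/p^m})^\sharp\ .
\]
We use the following facts from \cite[Lemma 3.4, Theorem 3.7]{Scholze}. The field $C^\flat$ is complete and algebraically closed. The map $x\mapsto x^\sharp$ is continuous and multiplicative, and it induces a ring homomorphism $\cO^\flat\to\cO/p$ with kernel $\{v\geq 1\}$. In particular, it identifies the residue fields. We also recall that $a\equiv b \bmod p$ in $\cO$ implies $a^{p^j}\equiv b^{p^j}\bmod p^{j+1}$. The map
\[
\Log:1+\fm^\flat\to C\ ,\quad \eta\mapsto\log\eta^\sharp\ ,
\]
is a continuous homomorphism, and hence is $\Z_p$-linear.

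Fix a local subfield $E=\F_q((\tau))$, with $q=p^f$. We identify an element $x\in E$ with its Laurent series in $\F_q((T))$, so that $x=x(\tau)$, and $x(\tau')$ makes sense for all nonzero $\tau'\in\fm^\flat$. The group $U=1+\tau\F_q[[\tau]]$ is a product of copies of $\Z_p$, and
\[
\varprojlim_k E^\times/E^{\times p^k}=\tau^{\Z_p}\times U\ .
\]
This module injects into the corresponding module for any finite extension of $E$. Hence $p$-adic independence makes sense for elements of $\bar E^\times$.

\begin{lem}\label{LemFrame}
Let $x_1,\ldots,x_n\in E^\times$. Put $y_0=\tau$. There are $y_1,\ldots,y_d\in U$ such that $y_0,\ldots,y_d$ are $p$-adically independent, are $\F_p$-linearly independent in $E^\times/E^{\times p}$, and satisfy
\[
x_i=\zeta_i\prod_{j=0}^d y_j^{b_{ij}}\ ,\quad \zeta_i\in\F_q^\times\ ,\ b_{i0}\in\Z\ ,\ b_{ij}\in\Z_p\ .
\]
The $x_i$ are $p$-adically independent if and only if the matrix $(b_{ij})$ has rank $n$.
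\end{lem}

\begin{proof}
Let $M\subset U$ be the $\Z_p$-span of the principal unit parts of the $x_i$, and let $M'$ be its saturation in $U$. Some projection of $U$ to finitely many factors $\Z_p$ is injective on $M$, hence on $M'$. Thus $M'$ is finitely generated, and we take a basis of $M'$.
\end{proof}

For $x\in\F_q((T))^\times$, put $\partial x=Tx'/x\in\F_q[[T]]$. The next lemma is the classical property of logarithmic differentials that comes from the Cartier operator. We include the argument.

\begin{lem}\label{LemCartier}
If $y_0,\ldots,y_d$ are $\F_p$-linearly independent modulo $p$-th powers, then $\partial y_0,\ldots,\partial y_d$ are linearly independent over $\kappa$ in $\kappa[[T]]$.
\end{lem}

\begin{proof}
The coefficients of any series $\partial x=\sum\alpha_kT^k$ satisfy $\alpha_{pk}=\alpha_k^p$. Indeed, one checks this for $x=T$ and $x=1-cT^e$, and a general $x$ is a constant times a convergent product of integral powers of these. Write $(\partial y_0,\ldots,\partial y_d)=\sum\boldsymbol\alpha_kT^k$. The span of the vectors $\boldsymbol\alpha_k$ in $\kappa^{d+1}$ is then stable under the coordinatewise Frobenius, so it is defined over $\F_p$. If it is a proper subspace, we get a nontrivial relation $\sum e_j\partial y_j=0$ with $0\leq e_j<p$. Then $\prod y_j^{e_j}$ has derivative zero and is a $p$-th power, contrary to the assumption.
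\end{proof}

For $a=\sum\alpha_kT^k\in\F_q[[T]]$ and $m\in\Z$, define
\[
a^{[m]}=\sum\alpha_k^{(m)}T^k\in\cO[[T]]\ .
\]
This series depends only on $m$ modulo $f$. As $x\mapsto x^\sharp$ is additive modulo $p$, we have
\begin{equation}\label{EqModp}
a(\tau)^{(m)}\equiv a^{[m]}(\tau^{(m)})\mod p\ .
\end{equation}
The reduction of $a^{[m]}$ in $\kappa[[T]]$ is obtained from $a$ by applying a power of the Frobenius of $\kappa$ to the coefficients. Hence the conclusion of Lemma \ref{LemCartier} holds for the reductions of the $(\partial y_j)^{[m]}$, for every $m$.

\begin{lem}\label{LemGauss}
If $D\in\cO[[T]]$ has nonzero reduction in $\kappa[[T]]$, then $v(D(\tau^{(m)}))\to 0$ as $m\to\infty$.
\end{lem}

\begin{proof}
Let $k$ be the index of the first unit coefficient. If $v(s)>0$ is small enough, then $v(D(s))=kv(s)$. Now use $v(\tau^{(m)})=v(\tau)/p^m$.
\end{proof}

\section{The logarithm of an untilt}

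In this section, we compute the leading terms of the variation of $\log x(\tau)^\sharp$ with $\tau$. For $\rho>0$, let
\[
\mu(\rho)=\min_{j\in\Z}\ (j+\rho/p^j)\ .
\]
This is an increasing function, which tends to infinity with $\rho$. Let
\[
\AH(X)=\exp\Big(\sum_{i\geq 0}X^{p^i}/p^i\Big)\in 1+X+X^2\Z_p[[X]]
\]
be the Artin--Hasse series. The following formula is well known, cf.\ \cite[Chapter 4]{FF}.

\begin{lem}\label{LemAH}
For $w\in\fm^\flat$, we have $\Log\AH(w)=\sum_{j\in\Z}p^jw^{(j)}$. In particular, $v(\Log\eta)\geq\mu(\rho)$ whenever $v(\eta-1)\geq\rho>0$.
\end{lem}

\begin{proof}
We have $\AH(w)^{(k)}\equiv\AH(w^{(k)})$ modulo $p$, so $\AH(w)^\sharp=\lim_k\AH(w^{(k)})^{p^k}$. The logarithm of the $k$-th term is $\sum_{j\leq k}p^jw^{(j)}$. For the last claim, write $\eta=\AH(w)$, which is possible with $v(w)=v(\eta-1)$.
\end{proof}

\begin{definition}
Let $0\neq w\in\fm^\flat$. Write
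\[
v(w)=\frac{\theta p^m}{p-1}\ ,\quad m\in\Z\ ,\ p^{-1/2}\leq\theta<p^{1/2}\ .
\]
We call $m$ the level of $w$, and write $\theta=\theta(w)$.
\end{definition}

Throughout, put $\delta=1/(4p)$.

\begin{lem}\label{LemMu}
Let $w$ have level $m$, and put $\rho=v(w)$, $\theta=\theta(w)$.
\begin{enumerate}
\item[{\rm (i)}] We have $\mu(\rho)=m-1+v(w^{(m)})+\min(\theta,1)$.
\item[{\rm (ii)}] For $j\neq m-1,m$, we have $j+\rho/p^j\geq\mu(\rho)+\delta$.
\item[{\rm (iii)}] We have $\mu(2\rho)\geq\mu(\rho)+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g(j)=j+\rho/p^j$. Then $g(j+1)-g(j)=1-\theta p^{m-j-1}$. This is at least $1-p^{-1/2}>\delta$ for $j\geq m$, and at most $1-p^{1/2}<-\delta$ for $j\leq m-2$. Since $g(m)=m+v(w^{(m)})$ and $g(m-1)=g(m)-1+\theta$, we get (i) and (ii).

For (iii), let $j$ attain the minimum defining $\mu(2\rho)$. Comparing with $j-1$ gives $2\rho(p-1)/p^j\geq 1$. Hence $\mu(2\rho)=g(j)+\rho/p^j\geq\mu(\rho)+\delta$.
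\end{proof}

\begin{prop}\label{PropTwoTerms}
Let $x\in E^\times$ and $a=\partial x$. Let $w$ have level $m$, and put $u=w^{(m)}$. Then
\[
\Log\frac{x(\tau(1+w))}{x(\tau)}=p^{m-1}u\Big(a^{[m-1]}(\tau^{(m-1)})\,u^{p-1}+p\,a^{[m]}(\tau^{(m)})\Big)
\]
up to an error of valuation at least $\mu(v(w))+\delta$. Both sides have valuation at least $\mu(v(w))$.
\end{prop}

\begin{proof}
The series $x(T(1+W))/x(T)$ lies in $1+aW+W^2\F_q[[T,W]]$. Hence
\[
x(\tau(1+w))/x(\tau)=\AH(a(\tau)w)\cdot\eta\ ,\quad v(\eta-1)\geq 2v(w)\ .
\]
By Lemma \ref{LemAH} and Lemma \ref{LemMu} (iii), the term $\Log\eta$ is within the allowed error. The first factor contributes $\sum_j p^ja(\tau)^{(j)}w^{(j)}$. Each term of this sum has valuation at least $\mu(v(w))$, and by Lemma \ref{LemMu} (ii) only $j=m-1$ and $j=m$ matter. We conclude by \eqref{EqModp} and $w^{(m-1)}=u^p$.
\end{proof}

\section{The zeros of a relation}

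We work in the situation of Theorem \ref{ThmAnalytic}, and choose $y_0,\ldots,y_d$ and $(b_{ij})$ as in Lemma \ref{LemFrame}. For $w\in\fm^\flat$, put
\[
z(w)=\big(x_1(\tau(1+w))^\sharp,\ldots,x_n(\tau(1+w))^\sharp\big)\ ,
\]
so that $z(0)=z$. We study the set of perturbations that preserve all relations:
\[
\Sigma=\{0\neq w\in\fm^\flat\mid z(w)\in B(C)\ ,\ F(z(w))=0\text{ for all }F\in\fp\}\ .
\]
Let $\Sigma_m\subset\Sigma$ be the subset of elements of level $m$. Write $Z_1,\ldots,Z_n$ for the coordinates on $B$, and let $\Lambda\subset C^{d+1}$ be the $C$-span of the vectors
\[
\Big(\sum_{i=1}^n b_{ij}\,z_i\frac{\partial F}{\partial Z_i}(z)\Big)_{0\leq j\leq d}\ ,\quad F\in\fp\ .
\]

\begin{lem}\label{LemLambda}
The dimension of $\Lambda$ is the height of $\fp$.
\end{lem}

\begin{proof}
The space $B$ is smooth, and the integral affinoid $\Sp(\cO(B)/\fp)$ is generically smooth because $K$ has characteristic $0$. By the Jacobian criterion, the Jacobian matrix of a set of generators of $\fp$ has rank equal to the height of $\fp$ over the fraction field of $\cO(B)/\fp$. Evaluation at $z$ embeds this field into $C$. Finally, $(b_{ij})$ has rank $n$.
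\end{proof}

For $\lambda\in\Lambda\cap\cO^{d+1}$, put
\[
H_{\lambda,m}=\sum_{j=0}^d\lambda_j(\partial y_j)^{[m]}\in\cO[[T]]\ ,\quad h_{\lambda,m}=H_{\lambda,m}(\tau^{(m)})\in\cO\ .
\]

\begin{prop}\label{PropZero}
Fix $\lambda\in\Lambda\cap\cO^{d+1}$. For all large $m$ and all $w\in\Sigma_m$, the element $u=w^{(m)}$ satisfies
\begin{equation}\label{EqZero}
v\big(h_{\lambda,m-1}u^{p-1}+p\,h_{\lambda,m}\big)\geq\min(\theta(w),1)+\delta\ .
\end{equation}
\end{prop}

\begin{proof}
Write $\mu=\mu(v(w))$, and for $x\in E^\times$ put $L(x)=\Log\big(x(\tau(1+w))/x(\tau)\big)$. Then $v(L(x))\geq\mu$ and $L(x_i)=\sum_jb_{ij}L(y_j)$. For large $m$, the point $z(w)$ is close to $z$, so that $z(w)_i=z_i\exp L(x_i)$. Any $F\in\fp$ has a convergent Taylor expansion on a polydisc around $z$. As $F(z)=F(z(w))=0$, it gives
\[
v\Big(\sum_i z_i\frac{\partial F}{\partial Z_i}(z)L(x_i)\Big)\geq 2\mu-c_F\ ,
\]
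with a constant $c_F$ independent of $w$. The vector $\lambda$ is a fixed linear combination of finitely many of the vectors spanning $\Lambda$, and $\mu\geq m-1$. Hence
\[
v\Big(\sum_j\lambda_jL(y_j)\Big)\geq\mu+\delta
\]
for large $m$. Now insert Proposition \ref{PropTwoTerms}, divide by $p^{m-1}u$, and use Lemma \ref{LemMu} (i).
\end{proof}

One relation already leaves very little room for $\Sigma$.

\begin{cor}\label{CorOne}
Assume that $\Lambda\neq 0$. For all large $m$, any two elements $w,w'\in\Sigma_m$ have the same valuation, and the residue class of $w'/w$ lies in $\F_p^\times$. Moreover, $\theta(w)\to 1$ as the level of $w\in\Sigma$ tends to infinity.
\end{cor}

\begin{proof}
Choose $\lambda\in\Lambda\cap\cO^{d+1}$ with nonzero reduction, and write $h_m=h_{\lambda,m}$. There are only finitely many series $H_{\lambda,m}$, and they have nonzero reduction by Lemma \ref{LemCartier}. Hence $v(h_m)\to 0$ by Lemma \ref{LemGauss}.

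Take $m$ so large that \eqref{EqZero} holds and $v(h_{m-1}),v(h_m)<\delta$. The two summands in \eqref{EqZero} have valuations $\theta(w)+v(h_{m-1})$ and $1+v(h_m)$. The smaller of these is less than $\min(\theta(w),1)+\delta$, so the summands cancel to leading order:
\[
u^{p-1}\in-\frac{p\,h_m}{h_{m-1}}(1+\fm)\ .
\]
In particular $\theta(w)=1+v(h_m)-v(h_{m-1})$. Applying the same formula to $w'$, we find that $((w'/w)^{(m)})^{p-1}\in 1+\fm$, and therefore $(w'/w)^{p-1}\in 1+\fm^\flat$.
\end{proof}

\begin{cor}\label{CorTwo}
Assume that $\dim\Lambda\geq 2$. Then $\Sigma_m$ is empty for infinitely many $m>0$.
\end{cor}

\begin{proof}
By Gaussian elimination, there are $\lambda,\lambda'\in\Lambda\cap\cO^{d+1}$ whose reductions are linearly independent over $\kappa$. Write $H_m$, $h_m$ and $H'_m$, $h'_m$ for the associated objects, and put
\[
D_m(T)=H_{m-1}(T^p)H'_m(T)-H'_{m-1}(T^p)H_m(T)\ .
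\]
This series depends only on $m$ modulo $f$. Suppose that $\Sigma_m$ is nonempty for all large $m$. For $w\in\Sigma_m$ and $u=w^{(m)}$, we have
\[
p\,D_m(\tau^{(m)})=h_{m-1}\big(h'_{m-1}u^{p-1}+ph'_m\big)-h'_{m-1}\big(h_{m-1}u^{p-1}+ph_m\big)\ .
\]
By Proposition \ref{PropZero} and $\theta(w)\to 1$, this gives $v(D_m(\tau^{(m)}))\geq\delta/2$ for all large $m$. Lemma \ref{LemGauss} now shows that every $D_m$ has reduction zero.

Let $R_m\in\kappa((T))$ be the quotient of the reduction of $H'_m$ by the reduction of $H_m$. We have just shown that $R_m(T)=R_{m-1}(T^p)$ for all $m$. Hence $R_0(T)=R_f(T)=R_0(T^q)$, which forces $R_0\in\kappa$. This contradicts Lemma \ref{LemCartier}.
\end{proof}

\section{Galois orbits}

We now produce elements of $\Sigma$. Let us recall Ax's approximation lemma.

\begin{thm}[{\cite{AxGalois}}]\label{ThmAxLemma}
Let $L\subset\bar\Q_p$ be a finite extension of $\Q_p$, let $s\in\bar\Q_p$, and assume that $v(\gamma s-s)\geq r$ for all $\gamma\in\Gal(\bar\Q_p/L)$. Then there is some $b\in L$ with $v(s-b)\geq r-p/(p-1)^2$.
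\end{thm}

Assume for the moment that $\tau\in\Cp^\flat$, and let $G$ be an open subgroup of $\Gal(\bar\Q_p/\Q_p)$. It acts continuously and isometrically on $\Cp^\flat$. Put $w_\gamma=\gamma\tau/\tau-1$, and
\[
G_m=\{\gamma\in G\mid v(w_\gamma)\geq p^{m-1/2}/(p-1)\}\ .
\]
These form a decreasing sequence of open subgroups, and $\gamma$ lies in $G_m\setminus G_{m+1}$ exactly when $w_\gamma$ has level $m$.

\begin{prop}\label{PropOrbit}
There is some $c>0$ such that $[G:G_m]\geq cp^m$ for all $m\geq 0$.
\end{prop}

\begin{proof}
Let $\gamma\in G_m$ and $\eta=\gamma\tau/\tau$. Then $v(\eta-1)\geq p^{m-2}$. Thus $\eta^{(m-2)}\equiv 1$ modulo $p$, and $\eta^{(m-4)}\equiv 1$ modulo $p^3$. Putting $s=\tau^{(m-4)}$, we get
\[
v(\gamma s-s)\geq v(s)+3\quad\text{for all }\gamma\in G_m\ .
\]
Let $L$ be the fixed field of $G_m$. Approximate $s$ by an element of $\bar\Q_p$ to the same precision, and apply Theorem \ref{ThmAxLemma}. As $p/(p-1)^2\leq 2$, we find $b\in L$ with $v(s-b)>v(s)$. Hence $L$ contains an element of valuation $v(\tau)/p^{m-4}$, and its ramification index over $\Q_p$ is at least $p^{m-4}/v(\tau)$. The claim follows.
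\end{proof}

Now we can prove the main analytic statement.

\begin{proof} ({\it of Theorem \ref{ThmAnalytic}})
By Lemma \ref{LemLambda}, we have to bound the dimension of $\Lambda$. We may assume that $\Lambda\neq 0$.

{\it The case $\tau\in\Cp^\flat$.} Let $G$ be the subgroup of $\Gal(\bar\Q_p/K)$ acting trivially on $\F_q$. If $\gamma\in G_m\setminus G_{m+1}$, then $z(w_\gamma)=\gamma z$. As $B$ and the elements of $\fp$ are defined over $K$, it follows that $w_\gamma\in\Sigma_m$.

We claim that $[G_m:G_{m+1}]\leq p$ for all large $m$. By Corollary \ref{CorOne}, all elements of $\Sigma_m$ have the same valuation $\rho$, and they fall into at most $p-1$ classes modulo elements of valuation greater than $\rho$. Suppose that $\gamma,\gamma'\in G_m\setminus G_{m+1}$ give the same class. Then
\[
v(w_{\gamma^{-1}\gamma'})=v(\gamma'\tau-\gamma\tau)-v(\tau)=v(w_{\gamma'}-w_\gamma)>\rho\ .
\]
Therefore $w_{\gamma^{-1}\gamma'}\notin\Sigma_m$, so that $\gamma^{-1}\gamma'\in G_{m+1}$. This proves the claim.

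Comparing with Proposition \ref{PropOrbit}, we see that $G_m=G_{m+1}$ for only finitely many $m>0$. Hence $\Sigma_m$ is nonempty for all large $m$, and Corollary \ref{CorTwo} gives $\dim\Lambda=1$.

{\it The case $\tau\notin\Cp^\flat$.} We derive a contradiction. The distance from $\tau$ to $\Cp^\flat$ is positive. Hence for all sufficiently small $w$, the element $\tau'=\tau(1+w)$ satisfies $v(\tau'-b)=v(\tau-b)$ for every $b\in\Cp^\flat$. Let $M\subset C^\flat$ be the completed perfection of $\Cp^\flat(\tau)$; it contains $E$. As $\Cp^\flat$ is algebraically closed, there is an isometric $\Cp^\flat$-embedding $M\to C^\flat$ sending $\tau$ to $\tau'$.

By the tilting equivalence, \cite[Theorem 5.2, Proposition 5.17, Lemma 5.21]{Scholze}, the inclusion and this embedding untilt to two continuous $\Cp$-embeddings $M^\sharp\to C$ of a perfectoid field. They send the point $(x_1^\sharp,\ldots,x_n^\sharp)\in\Gm^n(M^\sharp)$ to $z$ and to $z(w)$, respectively. The first embedding shows that this point lies in $B(M^\sharp)$ and is a zero of $\fp$. The second then shows the same for $z(w)$. Thus $\Sigma$ contains all sufficiently small nonzero $w$. As the value group is dense, this contradicts Corollary \ref{CorOne}.
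\end{proof}

\section{Algebraic independence}

We use Ax's theorem in the following form.

\begin{thm}[{\cite[Theorem 3]{AxSchanuel}}]\label{ThmAx}
Let $K'$ be a field of characteristic $0$, and let $\xi_1,\ldots,\xi_n\in K'[[s_1,\ldots,s_e]]$ have no constant term and be linearly independent over $\Q$. Then
\[
\trdeg_{K'}K'(\xi_1,\ldots,\xi_n,\exp\xi_1,\ldots,\exp\xi_n)\geq n+\rk(\partial\xi_i/\partial s_k)\ .
\]
\end{thm}

The link between numbers and power series is the following. In the situation of Theorem \ref{ThmAnalytic}, let $R=\cO(B)/\fp$ and $e=\dim R$. Completing at a smooth closed point of $\Sp R$, with residue field $K'$, we obtain two injections
\begin{equation}\label{EqEmbeddings}
C\hookleftarrow R\hookrightarrow K'[[s_1,\ldots,s_e]]\ ,
\end{equation}
the first being evaluation at $z$. As $K'$ is finite over $\Q_p$, the transcendence degree of a family of elements of $R$ can be computed on either side. Since $\Sp R\to B$ is a closed immersion, the images of the coordinates of $B$ have a Jacobian matrix of rank $e$.

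\begin{proof} ({\it of Theorem \ref{ThmMain}})
We consider the $x_i$ together with a finite subset $A_0\subset A$. Replacing $E$ by a finite extension, we may assume that all of these lie in $E$; this does not affect whether $E\subset\Cp^\flat$. Choose $y_0,\ldots,y_d$ as in Lemma \ref{LemFrame} for this finite family. We apply Theorem \ref{ThmAnalytic} to $y_0,\ldots,y_d$, with $K=\Q_p$ and
\[
B=\{r_0\leq|Z_0|\leq 1\ ,\ |Z_j-1|\leq r_1\text{ for }1\leq j\leq d\}\ ,
\]
where $r_0,r_1\in p^\Q\cap(0,1)$ are chosen so that $B(C)$ contains $(y_j^\sharp)_j$. Thus $e\geq d$, and $e=d+1$ if $E\not\subset\Cp^\flat$.

Let $\eta_j=\log(Z_j/Z_j(0))\in K'[[s_1,\ldots,s_e]]$, and let $V$ be the $K'$-span of $\eta_0,\ldots,\eta_d$. Their Jacobian matrix has rank $e$, so $e\leq\dim V\leq d+1$. Put $\Delta=\dim V-e\in\{0,1\}$.

To an element $x=\zeta\prod y_j^{b_j}$ of our family, we attach
\[
Z_x=\prod Z_j^{b_j}\in R^\times\ ,\quad \xi_x=\sum b_j\eta_j\in V\ ,
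\]
where $Z_j^{b_j}$ is defined by the binomial series for $j\geq 1$. In \eqref{EqEmbeddings}, the element $Z_x$ maps to $x^\sharp/\zeta^\sharp$ on the left. On the right it maps to a nonzero constant times $\exp\xi_x$, as one sees by taking logarithmic derivatives. A power series which is algebraic over $K'$ is constant. Hence
\begin{equation}\label{EqA}
x\in A\quad\Longleftrightarrow\quad\xi_x=0\ ,
\end{equation}
and the same holds for all $x$ in the group generated by our family. In particular, $\xi_{x_1},\ldots,\xi_{x_n}$ are linearly independent over $\Q$.

Let $V_1\subset V$ be their $K'$-span. They generate a field of transcendence degree at most $\dim V_1$, and their Jacobian matrix has rank at least $\dim V_1-\Delta$. Theorem \ref{ThmAx} therefore gives
\[
\trdeg_{\Q_p}\Q_p(x_1^\sharp,\ldots,x_n^\sharp)\geq n-\Delta\ .
\]
This proves (i).

If $A_0$ contains an element of infinite order, then its exponent vector $(b_j)$ is nonzero, and \eqref{EqA} gives $\dim V\leq d$. Hence $\Delta=0$. If $A_0$ contained two $p$-adically independent elements, we would get $\dim V\leq d-1<e$, which is absurd. This proves (ii).

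In case (iii), we have $e=\dim V=d+1$. Again $\Delta=0$, and $A_0$ contains no element of infinite order.
\end{proof}

\begin{proof} ({\it of Corollary \ref{CorTowers} and Theorem \ref{ThmExample}})
The groups in question are clearly contained in $A$, and contain elements of infinite order. Let $x\in A$.

In case (i), choose integers $N>0$ and $N'$ such that $x'=x^Nt^{-N'}$ is a unit. By Theorem \ref{ThmMain} (ii), $x'$ and $t$ are $p$-adically dependent. Considering valuations, we see that the principal unit part of $x'$ is trivial, so $x'$ is a root of unity.

In case (ii), the elements $x$ and $\epsilon$ are $p$-adically dependent. Hence $x$ is a unit, and its principal unit part lies in $\epsilon^{\Q_p}$.

The last assertion of the corollary is Theorem \ref{ThmMain} (ii), its converse being obvious. Theorem \ref{ThmExample} follows by unique factorization in $\F_p[T]$.
\end{proof}

\begin{proof} ({\it of Corollary \ref{CorLog}})
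Apply Theorem \ref{ThmAnalytic} to $u_1,\ldots,u_n$ and a polydisc $B=\{|Z_i-1|\leq r_1\}$ with $r_1<1$. The elements $\log Z_i\in R$ have a Jacobian matrix of rank $e\geq n-1$ in \eqref{EqEmbeddings}, so at least $n-1$ of them are algebraically independent.

For the second claim, take an $\F_p$-basis $c_1,\ldots,c_h$ of $\F_{p^h}$, and put $u_k=\AH(c_k\tau)\in\F_{p^h}((\tau))$. These principal units are independent modulo $p$-th powers, as one sees from the coefficient of $\tau$. Hence they are $\Z_p$-linearly independent. By Lemma \ref{LemAH}, we have $\log u_k^\sharp=\sum_ic_k^{(i)}\ell_i$, which lies in $\bar\Q_p(\ell_1,\ldots,\ell_h)$.
\end{proof}

\begin{cor}\label{CorSchanuel}
Let $x_1,\ldots,x_n\in\Cp^{\flat\times}$ be multiplicatively independent, and assume that $L=\F_p(x_1,\ldots,x_n)$ has transcendence degree $1$. Then $\trdeg_{\Q_p}\Q_p(x_1^\sharp,\ldots,x_n^\sharp)\geq n-1$.
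\end{cor}

\begin{proof}
The residue field of $\Cp^\flat$ is $\bar\F_p$, so the valuation is nontrivial on $L$, and the closure $E$ of $L$ is a local subfield. Let $\Gamma$ be the saturation in $L^\times$ of the group generated by the $x_i$. It is finitely generated by the $S$-unit theorem. As $E/L$ is separable, $\Gamma/\Gamma^p$ injects into $E^\times/E^{\times p}$. Hence a basis of $\Gamma$ modulo torsion is $p$-adically independent, and so are the $x_i$. Now apply Theorem \ref{ThmAnalytic} with $B$ a product of annuli. The coordinates have a Jacobian matrix of rank $e\geq n-1$ in \eqref{EqEmbeddings}, which gives the claim.
\end{proof}

\section{An application: Subvarieties of tori}

We first restate Theorem \ref{ThmMain} (ii) in geometric terms. Subtori of $\Gm^n$ correspond to saturated subgroups of $\Z^n$, so we may regard them over any field.

\begin{prop}\label{PropCoset}
Assume that $A$ contains an element of infinite order, and let $x\in(\bar E^\times)^n$. Then the smallest closed subvariety of $\Gm^n$ over $\bar\Q_p$ containing $x^\sharp$ has the form $a^\sharp S$, with $a\in A^n$ and $S$ a subtorus.
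\end{prop}

\begin{proof}
The subgroup $\{\nu\in\Z^n\mid x^\nu\in A\}$ is saturated. After a change of coordinates, it is $\Z^k\times 0$. Then $x_1^\sharp,\ldots,x_k^\sharp$ are algebraic, while $x_{k+1}^\sharp,\ldots,x_n^\sharp$ are algebraically independent by Theorem \ref{ThmMain} (ii).
\end{proof}

We also need the theorem of Laurent.

\begin{thm}[{\cite{Laurent}}]
Let $Y\subset\Gm^n$ be a closed subvariety over $\bar\Q_p$, and let $\Gamma\subset(\bar\Q_p^\times)^n$ be a subgroup of finite rank. Then the Zariski closure of $Y\cap\Gamma$ is a finite union of cosets $\gamma_iS_i$, with $\gamma_i\in\Gamma$ and $S_i$ subtori.
\end{thm}

\begin{proof} ({\it of Theorem \ref{ThmGeometric}})
By Corollary \ref{CorTowers} (i), the group $\Gamma=(A^\sharp)^n$ has finite rank. Moreover, $x\mapsto x^\sharp$ is injective on $\bar E^\times$: an element of the kernel is a unit in $A$, hence lies in $\bar\F_p^\times$, where the map is the Teichm\"uller lift.

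Write the Zariski closure of $Y\cap\Gamma$ as a finite union of cosets $a_i^\sharp S_i$, with $a_i\in A^n$. Every point of $a_iS_i(\bar E)$ untilts into $Y$. Conversely, assume that $x^\sharp\in Y$. By Proposition \ref{PropCoset}, we have $x^\sharp\in a^\sharp S\subset Y$ for some $a\in A^n$. As $A^\sharp$ is infinite, $\Gamma\cap a^\sharp S$ is Zariski dense in $a^\sharp S$. Hence $a^\sharp S\subset a_i^\sharp S_i$ for some $i$. For every character $\chi$ trivial on $S_i$, we get $\chi(x/a_i)^\sharp=1$, and so $\chi(x/a_i)=1$. This means that $x\in a_iS_i(\bar E)$.
\end{proof}

Finally, we show that the one permitted relation need not be multiplicative, and that Theorem \ref{ThmMain} (i) cannot be improved.

\begin{example}\label{ExSharp}
Let $F$ be the completed perfection of $E=\F_p((t))$. The element $p-[t]-[t^2+t^3]\in W(F^\circ)$ is primitive of degree $1$, and so defines a characteristic $0$ untilt of $F$, cf.\ \cite{FF}. In this untilt, the point $(t^\sharp,(1+t)^\sharp)$ lies on the curve
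\[
Z_1+Z_1^2Z_2=p\ ,
\]
which contains no coset of positive dimension. If $A$ contained an element of infinite order, then Proposition \ref{PropCoset} would show that both $t$ and $1+t$ lie in $A$. This is impossible, as they are $p$-adically independent. Hence $A=\bar\F_p^\times$. The elements $t$ and $1+t$ are therefore multiplicatively independent modulo $A$, and their untilts generate a field of transcendence degree exactly $1$ over $\Q_p$.
\end{example}

\end{document}
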